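\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\func}[1]{\textnormal{\textsc{#1}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\title{Logarithmic Cell-Probe Lower Bounds\\ from Two Layers of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the \Pat--Demaine lower bounds for
dynamic connectivity and partial sums. It yields both branches of the
update--query trade-off at once, and it allows amortization and Las Vegas
randomization. For connectivity it applies to disjoint paths, and it also allows
nondeterministic queries or polynomially small error. The hard sequence is the
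bit-reversal permutation restricted to two adjacent layers of the hypercube. The
analysis shows that certain events, defined by a random labeling of the memory,
are disjoint. It needs no entropy estimate, encoding algorithm, separator family
or retrieval dictionary.
\end{abstract}

\section{Introduction}

In the cell-probe model a data structure pays only for the memory cells it
touches, so a lower bound in this model applies to every implementation on a
word RAM. \Pat\ and Demaine \cite{PD06} proved that partial sums and dynamic
connectivity require $\Omega(\lg n)$ probes per operation. More precisely, the
update time $t_u$ and the query time $t_q$ satisfy%
\footnote{We write $\log$ for $\log_2$ and, as in \cite{PD06},
$\lg z$ for $\log(2+z)$.}
\begin{equation}\label{eq:main}
 t_q\lg(t_u/t_q)=\Omega(\lg n)
 \qquad\text{and}\qquad
 t_u\lg(t_q/t_u)=\Omega(\lg n).
\end{equation}

Their proof has three stages. The first estimates how well the updates in one
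time interval interleave with the queries in the next, and converts this into an
entropy bound. The second turns the data structure into an encoding scheme. For
Boolean queries, the decoder must try all possible arguments, and it needs a
succinct \emph{separator} to know which simulations to abandon. The third stage
sums over a tree of high degree. It takes one argument for each branch of
\eqref{eq:main}, and another to bound the total size of the separators.

This paper replaces these stages with two observations. The first is a hard
sequence for which the counting is exact. Updates are named by the binary strings
with $u$ zeros and $q-1$ ones, and queries by those with $u-1$ zeros and $q$
ones. Read from the left, a string gives the time of its operation; read from the
right, it gives the position. At every node of the binary trie of these strings,
the updates on the left alternate perfectly in position with the queries on the
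right. Each update is on the left of $u$ nodes and each query is on the right of
$q$ nodes. Charging each such pair a constant number of probes gives
\[
 \frac{t_u}{u}+\frac{t_q}{q}=\Omega(1)
\]
whenever the sequence fits in an instance of size $n$. This one inequality
contains both branches of \eqref{eq:main}.

The second observation justifies the charge. Label every memory cell at random
with ``left'', ``right'', or a guess of its contents. A labeling that correctly
describes how two adjacent intervals use the memory can be correct for only one
choice of the updates in the first interval. The probabilities of being correct
therefore add up to at most one, and this is all we need to know about the data
structure.

Sections \ref{sec:results}--\ref{sec:models} give the statements, their history
and the model. Section~\ref{sec:proof} is the entire proof of \eqref{eq:main} for
both problems. Section~\ref{sec:large} is a supplement that recovers the
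refinements of \cite{PD06} for large cells, and Section~\ref{sec:open} closes
with two questions.

\section{Results}\label{sec:results}

The four theorems below are Theorems 2.1, 2.2, 2.4 and 2.5 of \cite{PD06}; our
contribution is the proof. Theorems \ref{thm:sums} and \ref{thm:conn} are the
main results. We do not revisit the upper bound in that paper or its reductions
to other graph problems.

\subsection{The Partial-Sums Problem}

The data is an integer array $A[1..n]$. The operation $\func{update}(i,\Delta)$
stores a $\delta$-bit number $\Delta$ in $A[i]$. The query $\func{sum}(i)$ reports
$A[1]+\dots+A[i]$, and $\func{select}(z)$ reports the index $i$ with
$\func{sum}(i-1)<z\le\func{sum}(i)$. Their running times are $t_u$, $t_q$ and
$t_s$. Cells have $b=\Omega(\lg n)$ bits, enough to hold any of the sums. The
array starts as all zeros. When \func{select} is supported, entries must be
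positive, so the array starts as all ones and $\delta\ge2$.

\begin{theorem}\label{thm:sums}
If $\delta=\Omega(b)$, every cell-probe data structure for partial sums satisfies
\eqref{eq:main}, and also satisfies \eqref{eq:main} with $t_s$ in place of $t_q$.
Amortization and Las Vegas randomization are allowed.
\end{theorem}

\begin{theorem}\label{thm:sums-large}
For every $\delta\le b$, such a data structure satisfies
$t_q\bigl(\lg\frac b\delta+\lg\frac{t_u}{t_q}\bigr)=\Omega(\lg n)$, and likewise
with $t_s$ in place of $t_q$.
\end{theorem}

\subsection{Dynamic Connectivity}

The data is an undirected graph on $n$ vertices, initially without edges. An
update inserts or deletes an edge, and a \func{connected} query asks whether a
path joins two given vertices.

\begin{theorem}\label{thm:conn}
Every data structure for dynamic connectivity with cells of $\Theta(\lg n)$ bits
satisfies \eqref{eq:main}, even if the graph is always a disjoint union of paths.
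The running times may be amortized. The data structure may use nondeterministic
queries and Las Vegas randomization, or it may be Monte Carlo with error
probability $n^{-\Omega(1)}$.
\end{theorem}

\begin{theorem}\label{thm:conn-large}
If a cell is instead a page of $\Theta(B\lg n)$ bits, where $B\ge1$, then such a
data structure satisfies $t_q\bigl(\lg B+\lg\frac{t_u}{t_q}\bigr)=\Omega(\lg n)$.
\end{theorem}

\section{Previous Work}\label{sec:history}

\subsection{Cell-Probe Lower Bounds}

The chronogram method of Fredman and Saks \cite{FS89} gives
$\Omega(\lg n/\lg\lg n)$ for both problems. \Pat\ and Demaine \cite{PD06} reached
$\Omega(\lg n)$ by charging probes to the nodes of a tree over time. We keep that
idea. We also keep their graph built from permutations, their view of a batch of
queries as verifying a prefix product, and their union bound for Monte Carlo
errors. Streamlined accounts of the logarithmic bound appear in \Pat's thesis
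\cite{Pat08} and in Demaine's lectures \cite{Dem12}; both use encoding arguments.
For \func{sum} queries with $t_u=t_q$, the encoding proof is already very short.
Our gain is in the Boolean queries and the trade-offs.

The closest relative of our Lemma~\ref{lem:key} is due to \Pat\ and Thorup
\cite[Lemma~4]{PT11}. They turn two adjacent intervals into a nondeterministic
communication protocol, whose certificate lists the shared cells together with a
retrieval dictionary that separates the others. Our cut-and-paste step is the
rectangle argument for such a protocol. We differ in never writing a certificate
down, which removes the need for a dictionary and its space bound.

Several later results go further in other directions. For graphs that need not
be paths, $t_u=o(\lg n)$ forces $t_q\ge n^{1-o(1)}$ \cite{PT11}. Alman, Wang and
Yu \cite{AWY18} allow much larger error for forests; like them, we count cells
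probed in both intervals without distinguishing reads from writes.
Superlogarithmic bounds are now known for other Boolean problems
\cite{LWY18,Ko26}.

\subsection{Combinatorial Ingredients}

Bit reversal is a standard hard sequence \cite{Wil89,HF98,PD06}, and binomial
coefficients govern the update--query trade-offs of Bentley and Saxe \cite{BS80}.
We are not aware of an earlier use of the restriction to two layers in a
cell-probe bound. Our random labeling adapts the disjoint-events proof of Tuza's
weighted variant \cite{Tuz87} of Bollob\'as's set-pair inequality \cite{Bol65}. A
biased random set is also the starting point of the separator construction in
\cite{PD06}. None of these results is used as a black box.

\section{Models}\label{sec:models}

We use the model of \cite{PD06}. The memory has $2^b$ cells of $b$ bits. An
operation adaptively \emph{probes} (reads or writes) cells at unit cost, and
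nothing but the memory survives from one operation to the next. A randomized
structure draws all its coins before the first operation. Amortized times
$t_u,t_q\ge1$ mean that every fixed sequence of $n_u$ updates and $n_q$ queries
makes at most $n_ut_u+n_qt_q$ probes in expectation.

A nondeterministic query has several threads, answers ``yes'' if one of them
accepts, and costs as much as the longest. All accepting threads make the same
writes, and rejecting threads make none. The memory is thus determined by the
coins and the operations so far. When the answer is ``yes'', we count only the
probes of the first accepting thread, in some fixed order.

A Monte Carlo structure has no nondeterminism. It answers each query of each
fixed sequence incorrectly with probability at most $n^{-\gamma}$, for a constant
$0<\gamma\le1$. For structures that never err we put $\gamma=1$. Throughout, $n$
is sufficiently large.

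\section{The Lower Bound}\label{sec:proof}

\subsection{General Framework}\label{sec:frame}

Let $X$ be a finite subset of a group. An array $a_1,\dots,a_U$ starts with the
identity in every entry, and is accessed in \emph{rounds} of two kinds:
\begin{description}
\item[\quad$\func{set}(i,g)$:] assign $a_i\gets g$, where $g\in X$. This happens
  once for each $i$.
\item[\quad$\func{check}(i,y)$:] accept if and only if $a_1a_2\cdots a_i=y$.
\end{description}
There will be $Q\ge1$ checks, with $U+Q\le m:=\lfloor n^{\gamma/4}\rfloor$. After
a fixed setup, both problems can carry out a round by operations that depend only
on the arguments of the round.

\paragraph{Connectivity.}
Let $K=m$, and let $X$ consist of all permutations of $\{1,\dots,K\}$, composed
from left to right. Use vertices $(i,j)$ with $0\le i\le U$ and $1\le j\le K$,
and join $(i-1,j)$ to $(i,a_i(j))$; the other vertices stay isolated. The setup
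inserts these $KU$ edges. A \func{set} deletes $K$ edges and then inserts $K$, so
the graph is always a disjoint union of paths. For $j=1,\dots,K$, the round
$\func{check}(i,y)$ asks whether $(0,j)$ is connected to $(i,y(j))$, and it
accepts if all answers are ``yes''.

\paragraph{Partial sums.}
Let $K=1$, $D=2^{\delta-1}$ and $X=\{0,\dots,D-1\}\subset(\mathbb Z,+)$. Keep
$A[i]=1+a_i$ for $i\le U$ and $A[i]=D$ for $U<i\le 2U$. The setup takes $2U$
updates and a \func{set} takes one. The round $\func{check}(i,y)$ rejects at once
unless $0\le y\le U(D-1)$. It then tests whether $\func{sum}(i)=i+y$. For the
bound on $t_s$ it tests the equivalent condition that $\func{select}(i+y)=i$ and
$\func{select}(i+y+1)=i+1$; the entries equal to $D$ keep these arguments in
range. In that case, read $t_s$ for $t_q$ below.

\medskip
Let $T$ be the total number of probes in the rounds. Under the hypotheses of
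Theorem \ref{thm:sums} or \ref{thm:conn}, counting the setup among the updates,
we have
\begin{equation}\label{eq:setup}
 \log|X|=\Omega(Kb)
 \qquad\text{and}\qquad
 \E[T]\le 3K\,(Ut_u+Qt_q).
\end{equation}

We will give every check the correct product. Call such a run \emph{sound} if
every check accepts, and would have rejected had it been given any other $y$. If
the data structure never errs, every run is sound. For Monte Carlo connectivity,
consider each of the $QK$ queries with each of the $K$ possible values in place
of $y(j)$. With probability at least $1-QK^2n^{-\gamma}\ge\frac12$, all of these
would be answered correctly. A wrong $y$ is then rejected at the first $j$ where
it is wrong. So in all cases a run is sound with probability at least $\frac12$.

\subsection{The Hard Sequence}\label{sec:hard}

Fix integers $u,q\ge1$, and consider binary strings of length $u+q-1$. A
\emph{set string} has $u$ zeros and $q-1$ ones, and a \emph{check string} has
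$u-1$ zeros and $q$ ones. Let $U$ and $Q$ be their numbers. Put
\[
 p=\frac{u}{u+q},
 \qquad
 h=u\log\frac1p+q\log\frac1{1-p}.
\]
By the binomial theorem, $U+Q=\binom{u+q}{u}\le p^{-u}(1-p)^{-q}=2^h$. We assume
that $h\le\log m$, so that Section~\ref{sec:frame} applies.

Write $\sigma\preceq\tau$ if the reverse of $\sigma$ is lexicographically at most
the reverse of $\tau$, and let $i(\tau)$ be the number of set strings
$\sigma\preceq\tau$. Choose $x\in X^U$ uniformly at random. Go through all set
and check strings $\tau$ in ordinary lexicographic order, performing one round
for each:
\begin{itemize}
\item for a set string, $\func{set}(i(\tau),x_{i(\tau)})$;
\item for a check string, $\func{check}(i(\tau),y_\tau(x))$, where $y_\tau(x)$ is
  the current value of $a_1\cdots a_{i(\tau)}$.
\end{itemize}
For example, $u=q=2$ gives the following sequence.
\begin{center}
\begin{tabular}{c|cccccc}
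$\tau$ & 001 & 010 & 011 & 100 & 101 & 110\\ \hline
round & \func{set} & \func{set} & \func{check} & \func{set} & \func{check} & \func{check}\\
$i(\tau)$ & 3 & 2 & 3 & 1 & 3 & 2
\end{tabular}
\end{center}

A \emph{node} is a binary string $v$ of length less than $u+q-1$. The rounds with
prefix $v0$ and those with prefix $v1$ form two adjacent time intervals, which we
call $v0$ and $v1$. Note that $v0s$ is a set string exactly when $v1s$ is a check
string. So the number $k_v$ of sets in $v0$ equals the number of checks in $v1$.
A set string is counted once for each of its zeros, and a check string once for
each of its ones. Hence
\begin{equation}\label{eq:N}
 N:=\sum_v k_v=uU=qQ.
\end{equation}

\begin{lemma}\label{lem:differ}
Suppose $x\ne x'$ differ only in coordinates assigned during $v0$. Then for some
check $\tau$ in $v1$, the products $y_\tau(x)$ and $y_\tau(x')$ differ in exactly
one factor, and so are unequal.
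\end{lemma}

\begin{proof}
Let $v0s$ be the $\preceq$-first set string whose value differs in $x$ and $x'$,
and take $\tau=v1s$. A set string $v0s'$ contributes to $y_\tau$ exactly when
$v0s'\preceq v1s$, which is the same as $v0s'\preceq v0s$.
\end{proof}

\subsection{A Bound for Adjacent Intervals}\label{sec:sum}

Let $L_v$ and $R_v$ be the sets of cells probed during $v0$ and during $v1$.
Define
\[
 \cost_v=2b\,|L_v\cap R_v|+|L_v|\log\frac1p+|R_v|\log\frac1{1-p}.
\]

\begin{lemma}\label{lem:key}
Fix a node $v$, the coins, and all coordinates of $x$ except the $k_v$ assigned
during $v0$. Then the sum of $2^{-\cost_v}$, over those of the $|X|^{k_v}$
remaining choices that give a sound run, is at most $4$.
\end{lemma}

We first deduce a bound on $T$. Averaging over everything that was fixed, and
using $\Pr[\text{sound}]\ge\frac12$, we get
$\E[2^{-\cost_v}\mid\text{sound}]\le8|X|^{-k_v}$. For $k_v\ge1$, Jensen's
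inequality gives
\begin{equation}\label{eq:node}
 \E[\cost_v\mid\text{sound}]\ge k_v(\log|X|-3),
\end{equation}
and for $k_v=0$ this is trivial.

Now add up the costs in any one run. A cell lies in $L_v\cap R_v$ exactly when
$v$ is a branching node in the trie of the rounds that probe it. A trie has fewer
branching nodes than leaves, so $\sum_v|L_v\cap R_v|\le T$. The string of a round
has at most $u$ zeros and at most $q$ ones, so $\sum_v|L_v|\le uT$ and
$\sum_v|R_v|\le qT$. Thus $\sum_v\cost_v\le(2b+h)T$. Summing \eqref{eq:node} over
$v$, and using $\E[T\mid\text{sound}]\le2\E[T]$, we obtain
\begin{equation}\label{eq:total}
 N(\log|X|-3)\le 2(2b+h)\,\E[T].
\end{equation}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Label the cells independently. With probability $2^{-b}$, a cell is labeled with
a uniformly random $b$-bit word. Otherwise it is labeled \emph{left} with
probability $p$ and \emph{right} with probability $1-p$. For a given run, let $M$
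be the memory between $v0$ and $v1$. The labeling \emph{fits} the run if
\begin{enumerate}
\item[(a)] no cell of $L_v$ is labeled right, and no cell of $R_v$ is labeled
  left; and
\item[(b)] every cell labeled with a word contains that word in $M$.
\end{enumerate}
This holds if each cell of $L_v\cap R_v$ gets its correct word, the rest of $L_v$
gets left, the rest of $R_v$ gets right, and no other cell gets a word. Therefore
\[
 \Pr[\text{the labeling fits}]
 \ge(1-2^{-b})^{2^b}\,2^{-2b|L_v\cap R_v|}\,p^{|L_v|}(1-p)^{|R_v|}
 \ge\tfrac14\,2^{-\cost_v}.
\]
It suffices to show that these events are disjoint for distinct sound runs.

Suppose that one labeling fits the sound runs on $x\ne x'$, with memories $M$ and
$M'$. Take a cell that the run on $x$ probes during $v1$. By (a), its label is a
word or right. If it is a word, then $M$ and $M'$ both hold that word, by (b). If
it is right, then neither run touched the cell during $v0$, and the two runs were
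identical before $v0$. So $M$ and $M'$ agree on every such cell.

Now start from $M'$ and execute the rounds that $x$ prescribes for $v1$,
following the same threads as the run on $x$. Every read returns what it returned
in that run, so every check accepts. By Lemma~\ref{lem:differ}, there is an
earliest check $\tau$ in $v1$ with $y_\tau(x)\ne y_\tau(x')$. The rounds of $v1$
before $\tau$ are the same for $x$ and $x'$, so we arrive at $\tau$ with exactly
the memory of the run on $x'$. There the wrong product $y_\tau(x)$ is accepted,
which contradicts the soundness of that run. \qed

\subsection{Obtaining Both Trade-Offs}\label{sec:tradeoff}

Since $h\le\log m=O(b)$, inequalities \eqref{eq:setup} and \eqref{eq:total} give
$Ut_u+Qt_q=\Omega(N)$. Divide by $N=uU=qQ$. We find a constant $c>0$ such that,
for all integers $u,q\ge1$,
\begin{equation}\label{eq:linear}
 h\le\log m\quad\Longrightarrow\quad\frac{t_u}{u}+\frac{t_q}{q}\ge c.
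\end{equation}
The conclusion fails for $u=\lceil3t_u/c\rceil=\Theta(t_u)$ and
$q=\lceil3t_q/c\rceil=\Theta(t_q)$. For these values, then,
\[
 \log m<h=u\log\Bigl(1+\frac qu\Bigr)+q\log\Bigl(1+\frac uq\Bigr)
 \le q\log e+q\log\Bigl(1+\frac uq\Bigr)
 =O\Bigl(t_q\lg\frac{t_u}{t_q}\Bigr).
\]
Because $h$ is symmetric in $u$ and $q$, we also have
$\log m=O(t_u\lg(t_q/t_u))$. As $\log m=\Omega(\lg n)$, Theorems \ref{thm:sums}
and \ref{thm:conn} follow. \qed

\section{Handling Larger Cells}\label{sec:large}

We now prove Theorems \ref{thm:sums-large} and \ref{thm:conn-large}; for partial
sums, put $B=b/\delta$. It is enough to establish \eqref{eq:linear} with $Bt_u$
in place of $t_u$. Section~\ref{sec:tradeoff} then gives
$t_q\lg(Bt_u/t_q)=\Omega(\lg n)$, and $\lg(Bz)\le\lg B+\lg z$. We borrow an idea
from \cite[Section~7]{PD06}: consider many queries that are never really issued,
and pay for their answers instead of the cells they read.

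\subsection{Discarding Most Queries}\label{sec:discard}

Split each check into $K$ \emph{tests}. For connectivity, a test is one query,
and both its \emph{argument} and its \emph{value} are $y(j)$. For partial sums, a
test is the whole check, its argument is $y$, and its value is $y\bmod D$. Let
$Z$ be the number of possible values, $K$ or $D$ respectively. In the setting of
Lemma~\ref{lem:differ}, some test in $v1$ has different values for $x$ and $x'$.

\emph{Keep} each test independently with probability $1/B$, and treat these
choices as additional coins. A test that is not kept is still run, but its writes
are undone immediately. A run is now sound if every test accepts and would reject
any other argument. The union bound of Section~\ref{sec:frame} again shows that
this has probability at least $\frac12$.

Let $T$, $L_v$ and $R_v$ refer only to the sets and the kept tests, which form a
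legal sequence of operations. Let $T'$ count the probes of the other tests. The
cost of a test is independent of whether that test is kept, so
\begin{equation}\label{eq:kept}
 \E[T+T']\le B\,\E[T],
 \qquad
 \E[T]=O\bigl(K(Ut_u+Qt_q/B)\bigr).
\end{equation}
By \eqref{eq:N}, our goal is therefore to show that $\E[T]=\Omega(KN/B)$.

Call a test in $v1$ \emph{bad at $v$} if it probes a cell of $L_v\setminus R_v$,
and let $\beta_v$ be the number of such tests. Kept tests are never bad. A probe
can make its test bad at only one node, because $v0$ must contain the last
earlier probe of that cell by a set or a kept test. Hence $\sum_v\beta_v\le T'$.
Let $R_v^+$ consist of $R_v$ and all cells probed by tests in $v1$ that are not
bad at $v$. Then $L_v\cap R_v^+=L_v\cap R_v$.

Extend the random labeling to the $Kk_v$ tests in $v1$. Independently, each is
blank with probability $\frac12$, and otherwise gets one of the $Z$ values
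uniformly at random. In (a), replace $R_v$ by $R_v^+$, and add the condition
\begin{enumerate}
\item[(c)] no bad test is blank, and every test that is not blank is labeled with
  its value.
\end{enumerate}
Condition (c) has probability at least $2^{-Kk_v}Z^{-\beta_v}$.

The events are still disjoint. If a labeling fits the sound runs on $x\ne x'$,
then $M$ and $M'$ agree on the set $R_v^+$ of the run on $x$, as before. A test
with different values in the two runs must be blank, so it is bad in neither. We
may therefore take the earliest test in $v1$ that has different arguments in the
two runs and is not bad for $x$. Starting from $M'$, execute the interval $v1$ as
in the run on $x$, omitting its bad tests. All kept tests before the chosen one
are the same for $x$ and $x'$. So we reach the chosen test with the memory of the
run on $x'$, and it accepts a wrong argument, a contradiction.

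Thus Lemma~\ref{lem:key} holds if, in $\cost_v$, we replace $R_v$ by $R_v^+$ and
add $Kk_v+\beta_v\log Z$. The new costs sum to at most
$KN+2bT+(h+\log Z)(T+T')$. By \eqref{eq:node} and \eqref{eq:kept},
\begin{equation}\label{eq:large}
 N(\log|X|-K-3)\le2\,(2b+Bh+B\log Z)\,\E[T].
\end{equation}
For connectivity, and for partial sums with $\delta>\frac14\log n$, the left side
is $\Omega(NKb/B)$ and the coefficient of $\E[T]$ is $O(b)$. So
$\E[T]=\Omega(KN/B)$, which proves Theorem~\ref{thm:conn-large} and this range of
Theorem~\ref{thm:sums-large}.

\subsection{Partial Sums with Small Updates}

Let $\delta\le\frac14\log n$, and consider \func{sum} first. Take
$D=2^{\delta+4}$, and store $a_i$ as the total of the $i$th block of $32$ array
entries. A set takes $32$ updates, and a test compares $\func{sum}(32i)$ with
$y$. The left side of \eqref{eq:large} is now $N\delta=Nb/B$, and
$B\log Z\le5b$. It remains only to remove the term $Bh$.

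To do so, weaken (a) to require only that every cell of $L_v\cap R_v$ is labeled
with a word. The powers of $p$ and $1-p$ then disappear from the probability of
fitting, and $Bh$ disappears from \eqref{eq:large}. For disjointness, suppose a
labeling fits the runs on $x\ne x'$, and pick a test in $v1$ whose values differ.
By (c), it is bad in neither run. Execute the sets and kept tests of $v1$ that
precede it, and then the test itself, side by side from $M$ and from $M'$.

The data structure receives the same calls on both sides, since $y$ is not an
argument of \func{sum}. The final answers differ, so the two executions must
diverge. They first do so when both read a cell on which $M$ and $M'$ differ. In
at least one of the runs this cell belongs to $L_v$, and hence to
$L_v\cap R_v^+=L_v\cap R_v$. It is therefore labeled with a word, contradicting
(b).

For \func{select} we use the stretching reduction of \cite[Section~7.2]{PD06},
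which goes as follows. Let $\ell=\lfloor n^{1/3}\rfloor$, and let $A'[1..\ell]$
be an array of $(\delta-1)$-bit numbers. Its prefix sums are less than $\ell^2$.
Store $1+A'[k]$ in $A[(k-1)\ell^2+1]$ and leave ones elsewhere. If
$S=A'[1]+\dots+A'[k]$, then $A[1]+\dots+A[j]=j+S$ for
$(k-1)\ell^2<j\le k\ell^2$. Hence $\func{select}(k\ell^2)=k\ell^2-S$. One
\func{select} on $A$ thus answers a \func{sum} on $A'$, and the bound for
\func{sum} carries over. This completes the proof of
Theorem~\ref{thm:sums-large}. \qed

\section{Open Problems}\label{sec:open}

Our treatment of errors is a union bound, so it needs a polynomially small error
probability. Can a labeling argument of similar length handle constant error, as
the longer proof of \cite{AWY18} does for forests? Also, the count \eqref{eq:N}
is exact, but the other steps give away constant factors. We do not know how
close this method can come to the best leading constant for partial sums.

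\end{document}
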